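# Detection of non-nef loci on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a smooth complex projective variety, the nef divisors and the pseudoeffective divisors are both characterized by their degrees on curves. Curves do not suffice for the intermediate conditions, which bound the dimension of the non-nef locus. We show that surfaces do. The multiplicities of Nakayama's divisorial Zariski decomposition, in any dimension, are limits of multiplicities of ordinary Zariski decompositions on complete intersection surfaces in birational models. This yields, for every $k$, generators for the dual of the cone of divisors whose base loci have dimension less than $k$. Payne proposed other generators, using small modifications; we show that his question has a negative answer in general. We also obtain a test on surfaces for pseudoeffectivity of vector bundles, and Kleiman criteria for b-divisors and for geometric adelic line bundles.

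**Contents.** 1. Introduction and main results. 2. Preliminaries on multiplicities and volumes. 3. A comparison principle. 4. The main theorem. 5. Vector bundles, b-divisors and adelic line bundles. 6. Some explicit examples.

## 1. Introduction and main results

### 1.1. Introduction

Let $X$ be a smooth complex projective variety of dimension $n\ge 2$. For $1\le k\le n$, let $\operatorname{Amp}^k(X)\subset N^1(X)$ be the closed convex cone generated by the divisors whose stable base locus has dimension less than $k$.

The two extreme cones have known duals. The cone $\operatorname{Amp}^1(X)$ is the nef cone, which by Kleiman's theorem is dual to the cone of curves. The cone $\operatorname{Amp}^n(X)$ is the pseudoeffective cone, which by Boucksom, Demailly, Păun and Peternell [2] is dual to the cone of curves moving in covering families.

Debarre and Lazarsfeld asked whether, for every $k$, the dual is generated by curves which sweep out subvarieties of dimension $k$. Payne [18] showed that it is not. He proved that for toric varieties the statement becomes true if one admits curves on all $\mathbb Q$-factorial small modifications of $X$, and he asked whether this holds in general. Choi [4] proved it for varieties of Fano type and for Mori dream spaces.

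We solve the duality problem for every $X$ and every $k$. Some features of the solution are the following.

First, small modifications cannot provide the general answer: Payne's description fails on a smooth threefold (§6.2). The generators we use are effective divisors on surfaces mapping to $X$, subject to a nefness condition on the surface.

Second, the result holds point by point. For each $x\in X$ it describes, by linear inequalities on $D$, the condition that $x$ lie outside the non-nef locus of $D$. The failure of curves to do this is discussed in [2, §6]. For the movable cone ($k=n-1$), the closest earlier result is due to Lehmann [16]. His criterion intersects curves with certain birational transforms of $D$, rather than with $D$ itself.

Third, the duality comes from a restriction theorem for Zariski decompositions, which has other consequences. Demailly, Peternell and Schneider [7] asked whether pseudoeffectivity of a vector bundle can be tested on curves (see also [1]). Ejiri, Fujino and Iwai [11] showed that it cannot. We prove that the test is valid with surfaces in place of curves (§5.1). We also give criteria for nefness of b-divisors (§5.2) and of adelic line bundles (§5.3), two settings in which nefness is defined by approximation.

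### 1.2. Terminology

For $x\in X$, let $\operatorname{Nef}_x(X)\subset N^1(X)$ be the closure of the cone of classes of effective divisors whose support misses $x$. The *non-nef locus*, or diminished base locus, of a divisor $D$ is
$$\mathbf B_-(D)=\{x\in X\mid D\notin \operatorname{Nef}_x(X)\}.$$
Equivalently, it is the union of the stable base loci of the $\mathbb Q$-divisors $D+A$ with $A$ ample. It is a countable union of closed subsets, and it equals $X$ exactly when $D$ is not pseudoeffective [9, §1]. For a morphism $f\colon Y\to X$ of smooth projective varieties, pulling back effective divisors gives
$$f\big(\mathbf B_-(f^*D)\big)\subset \mathbf B_-(D).\tag{1}$$

Let $E\subset X$ be a prime divisor. If $D$ is big, $\sigma_E(D)$ denotes the infimum of $\operatorname{mult}_E D'$ over all effective $D'\equiv D$. If $D$ is pseudoeffective, $\sigma_E(D)$ is the limit of $\sigma_E(D+A)$ as the ample class $A$ tends to $0$. On a surface, these numbers are the coefficients of the negative part of the Zariski decomposition.

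**Definition 1.2.1.** A one-cycle $\gamma$ on $X$ is *anchored at* $x$ if $\gamma=f_*C$, where

1. $f\colon S\to X$ is a morphism from a smooth projective surface, with $x\in f(S)$;
2. $C$ is an effective divisor on $S$ such that $C\cdot\Gamma\ge0$ for every irreducible curve $\Gamma\subset S$ with $x\notin f(\Gamma)$.

An irreducible curve through $x$ is anchored at $x$: take for $S$ the product of its normalization with $\mathbb P^1$. In general an anchored cycle has components which miss $x$, and condition 2 restricts their weights. Section 6.1 gives an example.

For an irreducible closed subvariety $Z\subset X$, let $Z^\circ$ be the complement in $Z$ of all the loci $\mathbf B_-(\alpha)$ with $\alpha\in N^1(X)$ rational and $Z\not\subset\mathbf B_-(\alpha)$. Thus $Z^\circ$ is the complement of a countable union of proper closed subsets of $Z$. In particular it is not empty.

### 1.3. Statement and outline of proof

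**Main Theorem.** *Let $X$ be a smooth complex projective variety of dimension $n\ge2$, and let $D$ be an $\mathbb R$-divisor on $X$.*

(i) *Suppose $D$ is pseudoeffective. Let $E_1,\dots,E_r$ be distinct prime divisors on $X$, and let $\varepsilon>0$. There exist a smooth projective birational model $Y\to X$ and an ample $\mathbb Q$-divisor $H$ on $Y$ with the following property. If $mH$ is very ample and $S$ is a very general intersection of $n-2$ members of $|mH|$, then the pullback $D_S$ is pseudoeffective, the strict transform of $E_i$ meets $S$ in an irreducible curve $\Gamma_i$, and*
$$\sigma_{E_i}(D)-\varepsilon\ \le\ \sigma_{\Gamma_i}(D_S)\ \le\ \sigma_{E_i}(D)\qquad(1\le i\le r).$$

(ii) *For $x\in X$ the following are equivalent.*

- (a) $x\in\mathbf B_-(D)$.
- (b) *There is a morphism $f\colon S\to X$ from a smooth projective surface with $x\in f(\mathbf B_-(f^*D))$.*
- (c) *There is a cycle $\gamma$ anchored at $x$ with $D\cdot\gamma<0$.*

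(iii) *The dual of $\operatorname{Amp}^k(X)$ is the closed convex cone generated by the cycles anchored at points of $Z^\circ$, where $Z$ runs through the $k$-dimensional irreducible closed subvarieties of $X$.*

In (i), one cannot always take $Y=X$ (§6.1). Nor can one take $\varepsilon=0$: for an integral divisor, $\sigma_E(D)$ may be irrational [5], whereas on a surface it is rational.

The proof has three steps. For this outline suppose that $D$ is big, that there is a single divisor $E$, and that $\sigma_E(D)>0$.

**(A)** Take a Fujita approximation of $D-tE$, with $t$ slightly larger than $\sigma_E(D)$. It gives $D\equiv H+N$ on a model, with $H$ ample and $N$ effective. The numbers $N\cdot H^{n-1}$ and $\tilde E\cdot H^{n-1}$ then have the same small order $\delta$ (§3.1).

**(B)** Suppose that on the surfaces cut out by $H$, the negative part of $D$ has multiplicity less than $\sigma_E(D)-\varepsilon$ along $E$. The Hodge index theorem then forces $\tilde E\cdot A\cdot H^{n-2}=O(\delta)$ for a fixed ample $A$ on $X$. But the Khovanskii–Teissier inequality bounds this number below by a multiple of $\delta^{(n-2)/(n-1)}$ (§3.2).

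**(C)** This proves (i). Applying (i) to the blowup of $x$ gives (ii), and (iii) follows by duality of cones (§4).

Step (A) rests on the orthogonality argument of [2] and on the differentiability theorem of Boucksom, Favre and Jonsson [3]. Step (B) is a numerical form of the comparison principle of pluripotential theory. The use of a suitably degenerate $H$ is analogous to Gaveau's description of the Monge–Ampère operator as an infimum of Laplacians [13], and (i) is analogous to Poletsky's formula for plurisubharmonic envelopes [19]. No result of [13] or [19] is used.

### 1.4. Conventions

(i) Varieties are irreducible and defined over $\mathbb C$. Divisors have real coefficients unless otherwise stated. The symbol $\equiv$ denotes numerical equivalence, and $N^1(X)$ is the real Néron–Severi space.

(ii) A *model* of $X$ is a smooth projective variety $Y$ with a birational morphism to $X$. The strict transform of a prime divisor $E$ is written $\tilde E$.

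(iii) The pullback of $D$ to a variety $Y$ mapping to $X$ is written $D_Y$. Inside intersection numbers we omit the subscript.

(iv) A *decomposition* of $D$ consists of a model $Y$ and a relation $D_Y\equiv H+N$, with $H$ an ample $\mathbb Q$-divisor and $N$ effective.

## 2. Preliminaries on multiplicities and volumes

In §2.1 and §2.2 we state the published results that will be needed. In §2.3 we deduce a convenient form of Fujita approximation. This section is essentially known.

### 2.1. Asymptotic multiplicities

The function $\sigma_E$ is subadditive and lower semicontinuous on the pseudoeffective cone, and it vanishes on nef classes [17, III.1]. In particular it does not increase when a nef class is added, and
$$\sigma_E(M+G)\le\operatorname{mult}_EG\qquad(M\text{ nef},\ G\text{ effective}).\tag{2}$$

**Proposition 2.1.1.**

(i) ([17, III.1.14]) *A pseudoeffective class lies in the movable cone $\operatorname{Amp}^{n-1}(X)$ if and only if all its multiplicities $\sigma_E$ vanish.*

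(ii) ([17, III.1.17]) *For a pseudoeffective divisor $D$ on a smooth projective surface, the sum $N=\sum\sigma_\Gamma(D)\Gamma$ is finite. Its components have negative definite intersection matrix, and $D-N$ is nef and orthogonal to each of them.*

(iii) ([9, Prop. 2.8], [17, V.1.9]) *If $D$ is big and $x\in\mathbf B_-(D)$, then the pullback of $D$ to the blowup of $x$ has $\sigma_E>0$, where $E$ is the exceptional divisor.*

Statement (iii) extends to pseudoeffective $D$. Indeed, $\operatorname{Nef}_x(X)$ is closed, so $x\in\mathbf B_-(D+A)$ for small ample $A$, and the pullback of $A$ is nef.

### 2.2. Volumes and intersection numbers

Write $\partial_\gamma$ for the derivative in the direction $\gamma\in N^1(X)$, and $\operatorname{vol}_{X|E}$ for the restricted volume along $E$.

**Proposition 2.2.1.**

(i) ([12, Thm. A]) *Let $D$ be big and $G$ effective. Then $\operatorname{vol}(D-G)=\operatorname{vol}(D)$ if and only if $\operatorname{mult}_EG\le\sigma_E(D)$ for all $E$.*

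(ii) ([3, Thms. A and B]) *The volume is of class $C^1$ on the big cone. For a big $\mathbb Q$-divisor $L$ and a prime divisor $E$,*
$$\partial_E\operatorname{vol}(L)=n\operatorname{vol}_{X|E}(L).$$

(iii) ([10, Thm. 2.13 and Thm. C]) *Let $L$ be a big $\mathbb Q$-divisor, and let $M_m$ be the free part of $|mL|$ on a model resolving its base ideal. As $m\to\infty$ through the factorials, $M_m^n/m^n\to\operatorname{vol}(L)$. If $\operatorname{vol}_{X|E}(L)>0$, then $E$ is not contained in the augmented base locus of $L$, and*
$$\tilde E\cdot M_m^{n-1}/m^{n-1}\longrightarrow\operatorname{vol}_{X|E}(L).$$

We also use four standard inequalities on a projective variety of dimension $d$ [15, §1.6 and Thm. 2.2.15].

- *Monotonicity.* If $\alpha_i,\beta_i$ are nef and each $\beta_i-\alpha_i$ is pseudoeffective, then $\alpha_1\cdots\alpha_d\le\beta_1\cdots\beta_d$.
- *Siu's inequality.* For nef $\alpha,\beta$, $\ \operatorname{vol}(\alpha-\beta)\ge\alpha^d-d\,\alpha^{d-1}\cdot\beta$.
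- *The Khovanskii–Teissier inequality.* For nef $\alpha,\beta$, $\ (\alpha^{d-1}\cdot\beta)^d\ge(\alpha^d)^{d-1}(\beta^d)$.
- *The Hodge index inequality.* For $H$ ample and $\Delta$ arbitrary, $(\Delta^2\cdot H^{d-2})(H^d)\le(\Delta\cdot H^{d-1})^2$.

### 2.3. Fujita approximation

**Lemma 2.3.1.** *Let $L$ be a big $\mathbb Q$-divisor, and let $E_1,\dots,E_r$ $(r\ge0)$ be prime divisors with $\operatorname{vol}_{X|E_i}(L)>0$. There are decompositions $L_{Y_j}\equiv H_j+N_j$ such that, as $j\to\infty$:*

(i) $H_j^n\to\operatorname{vol}(L)$;

(ii) $\tilde E_i\cdot H_j^{n-1}\to\operatorname{vol}_{X|E_i}(L)$ *for each $i$;*

(iii) $\gamma\cdot H_j^{n-1}\to\frac1n\,\partial_\gamma\operatorname{vol}(L)$ *for every $\gamma\in N^1(X)$. In particular $L\cdot H_j^{n-1}\to\operatorname{vol}(L)$.*

*Proof.* The nef and big divisors $M_m/m$ of 2.2.1(iii) satisfy (i) and (ii). Write $M_m/m$ as the sum of an ample $\mathbb Q$-divisor $A_m$ and an effective one. Replace it by $(1-\eta)M_m/m+\eta A_m$, with $\eta=\eta_m>0$ rational and sufficiently small. This gives decompositions satisfying (i) and (ii).

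For (iii) we follow [3]. Choose an ample $A$ such that $A-L$ and $A\pm\gamma$ are ample. By monotonicity, every product of $n$ classes taken from $H_j$, $A+\gamma$ and $A$ lies between $0$ and $2^nA^n$. Apply Siu's inequality to
$$H_j+s\gamma=\big(H_j+s(A+\gamma)\big)-sA\qquad(0<s\le1).$$
We obtain
$$\operatorname{vol}(L+s\gamma)\ge\operatorname{vol}(H_j+s\gamma)\ge H_j^n+ns\,\gamma\cdot H_j^{n-1}-Cs^2,$$
with $C$ independent of $j$ and $s$. Letting $j\to\infty$ and then $s\to0$ gives
$$\limsup_j\ \gamma\cdot H_j^{n-1}\le\tfrac1n\,\partial_\gamma\operatorname{vol}(L).$$
The same inequality for $-\gamma$ proves convergence. The last assertion follows because the volume is homogeneous of degree $n$. ∎

The next statement is the duality theorem of [2]. We recall its proof, since we need the form in which all the ample divisors are equal.

**Lemma 2.3.2.** *If $D\cdot H^{n-1}\ge0$ for every ample $\mathbb Q$-divisor $H$ on every model, then $D$ is pseudoeffective.*

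*Proof.* Otherwise there is an ample class $A$ such that $D+A$ is pseudoeffective but not big. Let $L\equiv D+A+A'$ be a $\mathbb Q$-divisor, with $A'$ ample. By 2.3.1 and the Khovanskii–Teissier inequality,
$$\operatorname{vol}(L)=\lim L\cdot H_j^{n-1}\ge\liminf A\cdot H_j^{n-1}\ge(A^n)^{1/n}\operatorname{vol}(L)^{(n-1)/n}.$$
So $\operatorname{vol}(L)\ge A^n$. This is impossible, because $\operatorname{vol}(L)\to0$ as $A'\to0$. ∎

## 3. A comparison principle

The main result of this section is Proposition 3.2.1, from which the rest of the paper follows. Throughout the section, $D$ is a big $\mathbb Q$-divisor on $X$, and $E_1,\dots,E_r$ are distinct prime divisors with
$$\sigma_i:=\sigma_{E_i}(D)>0.$$

### 3.1. Decompositions with small mass

**Lemma 3.1.1.** *There are constants $v>0$ and $K>0$ such that for every sufficiently small $\delta>0$, some decomposition $D_Y\equiv H+N$ satisfies*
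$$H^n\ge v,\qquad N\cdot H^{n-1}\le K\delta,\qquad \tilde E_i\cdot H^{n-1}\ge\delta/2\quad(1\le i\le r).\tag{3}$$

*Proof.* For $t\in\mathbb R^r$ put
$$D_t=D-\sum t_iE_i,\qquad V(t)=\operatorname{vol}(D_t).$$
By 2.2.1(i), $V(\sigma_1,\dots,\sigma_r)=V(0)>0$. So we can choose $b>0$ with
$$2v:=V(\sigma_1+b,\dots,\sigma_r+b)>0.$$
On the box $Q=\prod_i[0,\sigma_i+b]$ we have $V\ge2v$, and $V$ is of class $C^1$ near $Q$. Put $K=2\sum(\sigma_i+b)$.

Let $t$ be a point of $Q$ at which
$$\Phi(t)=V(t)+n\delta\sum t_i$$
is maximal. We claim that for small $\delta$ it is an interior point.

Suppose $t_i<\sigma_i$. Adding $\sum t_jE_j$ to effective representatives of $D_t$ shows that $\sigma_{E_i}(D_t)\ge\sigma_i-t_i$. By 2.2.1(i), raising $t_i$ to $\sigma_i$ does not change $V$, and so it increases $\Phi$. Hence $t_i\ge\sigma_i>0$.

Suppose $t_i=\sigma_i+b$. Then
$$V(t)\le\operatorname{vol}\big(D-(\sigma_i+b)E_i\big)=V(0)-\kappa_i,$$
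where $\kappa_i>0$ by 2.2.1(i), and $\kappa_i$ does not depend on $\delta$. For small $\delta$ this gives $\Phi(t)<\Phi(0)$, which is impossible. The claim follows.

Thus $-\frac1n\,\partial V/\partial t_i=\delta$ at $t$, for all $i$. Replace $t$ by a nearby rational point of $Q$. By 2.2.1(ii), the $\mathbb Q$-divisor $L=D_t$ then satisfies
$$\delta/2<\operatorname{vol}_{X|E_i}(L)<2\delta\qquad(1\le i\le r).$$

Take decompositions $L_{Y_j}\equiv H_j+N_j'$ as in 2.3.1, and put $N_j=N_j'+\sum t_i(E_i)_{Y_j}$. Then $D_{Y_j}\equiv H_j+N_j$. For large $j$, the first and third inequalities of (3) hold by 2.3.1(i) and (ii). The second holds too, because by 2.3.1(iii)
$$N_j\cdot H_j^{n-1}=(L\cdot H_j^{n-1}-H_j^n)+\sum t_i\,E_i\cdot H_j^{n-1}\ \longrightarrow\ \sum t_i\operatorname{vol}_{X|E_i}(L)<K\delta.\qquad∎$$

### 3.2. The basic estimate

**Proposition 3.2.1.** *For every $\varepsilon>0$ there is a decomposition $D_Y\equiv H+N$ with the following property. If $G$ is an effective divisor on $Y$ such that*
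$$(D_Y-G)\cdot F\cdot H^{n-2}\ge0\quad\text{for every component }F\text{ of }N,\tag{4}$$
*then $\operatorname{mult}_{\tilde E_i}G\ge\sigma_i-\varepsilon$ for all $i$.*

*Proof.* Fix an ample integral divisor $A$ on $X$ with $A-D$ ample. With $v$ and $K$ as in 3.1.1, set
$$c=\frac{v}{2nA^n},\qquad\lambda=\frac{A^n+1}{\varepsilon}.$$
Since $(n-2)/(n-1)<1$, we can choose $\delta>0$ so small that 3.1.1 applies and
$$c\,(\delta/2)^{\frac{n-2}{n-1}}>\lambda(\lambda+1)K\delta+\lambda^2K^2\delta^2/v.\tag{5}$$
We show that a decomposition satisfying (3) has the required property.

*Two bounds on multiplicities.* By monotonicity, $H^{n-1}\cdot A\le A^n$. Siu's inequality then gives $\operatorname{vol}(H-cA_Y)\ge v/2$. Hence
$$H\equiv cA_Y+R\qquad\text{with }R\text{ effective.}$$
Intersect the relation $D_Y\equiv cA_Y+R+N$ with $A^{n-1}$. Since $E_i\cdot A^{n-1}\ge1$ and $D\cdot A^{n-1}\le A^n$, we get
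$$\operatorname{mult}_{\tilde E_i}R\le A^n.\tag{6}$$
Next, $H$ has an effective representative not containing $\tilde E_i$. Adding $N$ to it and pushing forward to $X$ shows that
$$\operatorname{mult}_{\tilde E_i}N\ge\sigma_i.\tag{7}$$

*The comparison divisor.* Suppose that $G$ satisfies (4) and that $\operatorname{mult}_{\tilde E_i}G<\sigma_i-\varepsilon$ for some $i$. Write
$$\Delta:=\lambda(N-G)-R=\Delta^+-\Delta^-,$$
with $\Delta^+$ and $\Delta^-$ effective and without common components. By (6) and (7), the multiplicity of $\Delta$ along $\tilde E_i$ is at least $\lambda\varepsilon-A^n=1$. Also $\Delta\le\lambda N$, because $G$ and $R$ are effective. Therefore
$$\tilde E_i\le\Delta^+\le\lambda N.\tag{8}$$
The numerical class of $\Delta$ is
$$\Delta\equiv\lambda(D_Y-G)+cA_Y-(\lambda+1)H.\tag{9}$$

*Its self-intersection.* Put $q(\alpha,\beta)=\alpha\cdot\beta\cdot H^{n-2}$. Distinct prime divisors pair nonnegatively under $q$, so
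$$q(\Delta^+,\Delta^+)\ge q(\Delta^+,\Delta).$$
We estimate the pairing of $\Delta^+$ with each term of (9).

By (8), every component of $\Delta^+$ is a component of $N$. So (4) gives
$$q(\Delta^+,D_Y-G)\ge0.$$
By (8) and (3),
$$0\le q(\Delta^+,H)\le\lambda K\delta.\tag{10}$$
By (8), the Khovanskii–Teissier inequality on $\tilde E_i$, and (3),
$$q(\Delta^+,A)\ge\tilde E_i\cdot A\cdot H^{n-2}\ge(\tilde E_i\cdot H^{n-1})^{\frac{n-2}{n-1}}(E_i\cdot A^{n-1})^{\frac1{n-1}}\ge(\delta/2)^{\frac{n-2}{n-1}}.$$
Together these give
$$q(\Delta^+,\Delta^+)\ge c\,(\delta/2)^{\frac{n-2}{n-1}}-\lambda(\lambda+1)K\delta.$$

On the other hand, the Hodge index inequality and (10) give
$$q(\Delta^+,\Delta^+)\le q(\Delta^+,H)^2/H^n\le\lambda^2K^2\delta^2/v.$$
The last two inequalities contradict (5). ∎

## 4. The main theorem

Part (i) is proved in §4.1, by interpreting condition (4) on a surface. Parts (ii) and (iii) are deduced in §4.2 and §4.3.

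### 4.1. Restriction to surfaces

Choose a small ample class $A$ such that $D+A$ is the class of a $\mathbb Q$-divisor $D'$ and
$$\sigma_{E_i}(D')\ge\sigma_{E_i}(D)-\varepsilon/2\qquad\text{for all }i.$$
Apply 3.2.1 to $D'$, to those $E_i$ with $\sigma_{E_i}(D')>0$, and to $\varepsilon/2$. This gives a decomposition $D'_Y\equiv H+N$. If there is no such $E_i$, take any decomposition.

By Bertini's theorem, a general intersection $S$ of $n-2$ members of $|mH|$ is a smooth irreducible surface. Moreover, any prescribed finite set of prime divisors on $Y$ cuts out distinct, reduced, irreducible curves on it. For very general $S$ the same holds for a prescribed countable set. We prescribe the $\tilde E_i$, the components of $N$, and the components of the pullbacks of the divisors $D_{ij}$ chosen next.

*The upper bound.* For each $i$, choose effective divisors $D_{ij}$ on $X$ whose classes tend to $D$ and such that $\operatorname{mult}_{E_i}D_{ij}\to\sigma_{E_i}(D)$. The pullback of $D_{ij}$ to $S$ is effective, with multiplicity $\operatorname{mult}_{E_i}D_{ij}$ along $\Gamma_i$. So $D_S$ is pseudoeffective, and lower semicontinuity gives $\sigma_{\Gamma_i}(D_S)\le\sigma_{E_i}(D)$.

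*The lower bound.* We have $D'_S\equiv H|_S+N|_S$. By (2), the negative part of $D'_S$ is at most $N|_S$. It therefore equals $G|_S$ for a divisor $G$ on $Y$ with $0\le G\le N$.

The positive part $(D'_Y-G)|_S$ is nef. Intersecting it with the curves $F\cap S$ shows that $G$ satisfies (4) for $D'$. Since $A_S$ is nef, we conclude that
$$\sigma_{\Gamma_i}(D_S)\ge\sigma_{\Gamma_i}(D'_S)=\operatorname{mult}_{\tilde E_i}G\ge\sigma_{E_i}(D')-\varepsilon/2\ge\sigma_{E_i}(D)-\varepsilon.$$
The inequality for $\operatorname{mult}_{\tilde E_i}G$ is trivial when $\sigma_{E_i}(D')=0$, and is 3.2.1 otherwise. This proves (i).

### 4.2. Duality at a point

The implication (b)$\Rightarrow$(a) is (1).

For (c)$\Rightarrow$(a), let $\gamma=f_*C$ be anchored at $x$, and let $G$ be an effective divisor missing $x$. As $x\in f(S)$, the pullback $f^*G$ is a well-defined effective divisor. None of its components has image containing $x$. Hence $G\cdot\gamma=f^*G\cdot C\ge0$. By continuity, $\gamma$ is nonnegative on $\operatorname{Nef}_x(X)$.

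Now assume (a). We prove (b) and (c) together.

**Case 1.** *$D$ is pseudoeffective.* Apply (i) on the blowup of $x$, to the exceptional divisor $E$. Here $\sigma_E(D)>0$ by 2.1.1(iii). For small $\varepsilon$ we obtain $f\colon S\to X$, with $f^*D$ pseudoeffective, and a curve $\Gamma_0\subset S$ such that
$$f(\Gamma_0)=\{x\},\qquad\sigma_{\Gamma_0}(f^*D)>0.$$
Then $\Gamma_0\subset\mathbf B_-(f^*D)$, which proves (b).

Let $\Gamma_0,\dots,\Gamma_l$ be the components of the negative part of $f^*D$. By 2.1.1(ii), there is a unique combination $C$ of them with
$$C\cdot\Gamma_0=-1,\qquad C\cdot\Gamma_j=0\quad(j\ge1).$$
This divisor is effective. Indeed, write $C=C^+-C^-$ with $C^\pm$ effective and without common components. Then $0\ge C\cdot C^-\ge-(C^-)^2$, so $C^-=0$ by negative definiteness.

It follows that $C$ is nonnegative on every curve other than $\Gamma_0$, so $f_*C$ is anchored at $x$. Since $C$ is orthogonal to the positive part of $f^*D$,
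$$D\cdot f_*C=-\sigma_{\Gamma_0}(f^*D)<0.$$

**Case 2.** *$D$ is not pseudoeffective.* By 2.3.2, $D\cdot H^{n-1}<0$ for some ample $H$ on a model $Y$. Choose $y\in Y$ over $x$. For $m$ large and divisible, $n-1$ general members of $|mH|$ through $y$ meet in a smooth irreducible curve $T$.

The image of $T$ in $X$ is an irreducible curve through $x$ on which $D$ is negative, which proves (c). The pullback of $D$ to $T\times\mathbb P^1$ is not pseudoeffective, which proves (b).

### 4.3. The cones $\operatorname{Amp}^k$

Let $Z\subset X$ be an irreducible closed subvariety, and let $x\in Z^\circ$. We claim that for every $D$,
$$x\notin\mathbf B_-(D)\iff Z\not\subset\mathbf B_-(D).\tag{11}$$
One direction is clear. For the other, note that $\mathbf B_-(D)$ is the union of the loci $\mathbf B_-(D+A)$ with $A$ ample and $D+A$ rational. If $\mathbf B_-(D)$ does not contain $Z$, then none of these loci does, and so none of them meets $Z^\circ$.

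Let $\mathcal C$ be the intersection of the cones $\operatorname{Nef}_x(X)$, over all $k$-dimensional $Z$ and all $x\in Z^\circ$. It is closed and convex. By (11), it consists of the classes whose non-nef locus contains no $k$-dimensional subvariety. Hence it contains $\operatorname{Amp}^k(X)$.

Conversely, let $D\in\mathcal C$. For $A$ ample, a $\mathbb Q$-divisor $D+A$ has stable base locus inside $\mathbf B_-(D)$, hence of dimension less than $k$. Letting $A\to0$ gives $D\in\operatorname{Amp}^k(X)$.

So $\mathcal C=\operatorname{Amp}^k(X)$. By (ii), this cone is cut out by the cycles listed in (iii). Biduality of closed convex cones completes the proof of the Main Theorem. ∎

## 5. Vector bundles, b-divisors and adelic line bundles

The three applications in this section are independent of one another.

### 5.1. Vector bundles

For a vector bundle $\mathcal E$ on $X$, let $\pi\colon\mathbb P(\mathcal E)\to X$ be the bundle of rank one quotients, and put
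$$\mathbf B_-(\mathcal E)=\pi\big(\mathbf B_-(\mathcal O(1))\big).$$
The bundle is *pseudoeffective*, in the sense of [2] and [1], if $\mathbf B_-(\mathcal E)\ne X$.

**Corollary 5.1.1.** *The locus $\mathbf B_-(\mathcal E)$ is the union of the sets $f(\mathbf B_-(f^*\mathcal E))$, over all morphisms $f\colon S\to X$ from smooth projective surfaces. Hence $\mathcal E$ is pseudoeffective if and only if there is a countable union $W$ of proper closed subsets of $X$ such that $\mathbf B_-(f^*\mathcal E)\subset f^{-1}W$ for all such $f$.*

*Proof.* One inclusion is (1), applied to $\mathbb P(f^*\mathcal E)\to\mathbb P(\mathcal E)$.

For the other, let $y\in\mathbf B_-(\mathcal O(1))$. Part (ii) of the Main Theorem gives $g\colon S\to\mathbb P(\mathcal E)$ and a point $s\in\mathbf B_-(g^*\mathcal O(1))$ with $g(s)=y$. Put $f=\pi g$. Then $g$ defines a section of $\mathbb P(f^*\mathcal E)\to S$. Applying (1) to this section shows that $s\in\mathbf B_-(f^*\mathcal E)$, and $f(s)=\pi(y)$. ∎

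With curves in place of surfaces, the condition of 5.1.1 is the definition of an almost nef bundle. So by [11], dimension two is the least possible.

### 5.2. Nef b-divisors

A *b-divisor class* $\alpha$ on $X$ is a family of classes $\alpha(Y)\in N^1(Y)$, one for each model, compatible with pushforward. A nef class on one model determines such a family by pullback and pushforward. Limits of these families, in the product topology, are called *nef* [3], [6].

Equivalently, $\alpha$ is nef if and only if every $\alpha(Y)$ lies in the movable cone. This is because the movable cone of $Y$ is the closure of the set of pushforwards of nef classes from higher models.

**Theorem 5.2.1.** *A b-divisor class $\alpha$ is nef if and only if*
$$\alpha(Y)\cdot F\cdot H^{n-2}\ge0\tag{12}$$
*for every model $Y$, every prime divisor $F\subset Y$ and every ample class $H$ on $Y$.*

On a single model, (12) does not imply that $\alpha(Y)$ is movable (§6.1).

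*Proof.* Movable classes satisfy (12). Conversely, assume (12) and fix $Y$.

For a higher model $\mu\colon Y'\to Y$, write
$$\mu^*\alpha(Y)-\alpha(Y')\equiv G,$$
with $G$ a $\mu$-exceptional divisor. We first show that $G$ is effective.

Write $G=G^+-G^-$ as before, and suppose $G^-\ne0$. Let $d\le n-2$ be the dimension of $\mu(\operatorname{Supp}G^-)$. Take $A$ very ample on $Y$ and $H$ very ample on $Y'$, and put $T_s=(H+sA)^{n-2}$ for $s>0$. By (12),
$$\mu^*\alpha(Y)\cdot G^-\cdot T_s\ \ge\ G\cdot G^-\cdot T_s\ \ge\ -(G^-)^2\cdot T_s.\tag{13}$$
A product of $G^-$ with more than $d$ classes pulled back from $Y$ vanishes. So the left side of (13) is $O(s^{d-1})$, and the right side is a polynomial in $s$ of degree at most $d$.

The coefficient of $s^d$ on the right is a positive multiple of $-(G^-|_S)^2$, where $S$ is a general surface cut out by $d$ members of $|\mu^*A|$ and $n-2-d$ members of $|H|$. On $S$, the divisor $G^-$ is effective, nonzero and orthogonal to $A_S$, while $A_S^2>0$. By the Hodge index theorem the coefficient is positive. Thus (13) fails for large $s$, and $G$ is effective.

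Consequently, for every ample $\mathbb Q$-divisor $H$ on $Y'$,
$$\alpha(Y)\cdot H^{n-1}\ge\alpha(Y')\cdot H^{n-1}\ge0.$$
By 2.3.2, $\alpha(Y)$ is pseudoeffective.

Suppose that $\sigma_E(\alpha(Y))>0$ for some prime divisor $E\subset Y$. Choose a small ample class $A$ such that $D=\alpha(Y)+A$ is rational and $\sigma_E(D)>0$. Apply 3.2.1 with $\varepsilon<\sigma_E(D)$, and let $Y'$ be the resulting model. The divisor $G$ above is effective, and it satisfies (4) because $D_{Y'}-G\equiv\alpha(Y')+A_{Y'}$. But $G$ is exceptional, so its multiplicity along $\tilde E$ is zero. This is a contradiction. By 2.1.1(i), $\alpha(Y)$ is movable. ∎

### 5.3. Adelic line bundles

We recall the geometric case of the definitions of Yuan and Zhang [20]. Let $U$ be a smooth quasi-projective variety of dimension $n\ge2$. Fix a smooth projective compactification $X_0$ whose boundary is the support of an effective divisor $B$.

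An *adelic line bundle* $\bar L$ consists of a line bundle on $U$ and extensions of it to $\mathbb Q$-line bundles $L_i$ on projective compactifications $X_i$, such that
$$-\varepsilon_iB\le L_j-L_i\le\varepsilon_iB\qquad(j\ge i).$$
Here the $\varepsilon_i$ are positive rationals tending to $0$. The differences are divisors supported off $U$, compared on a common compactification. Sequences whose differences tend to $0$ in this sense are identified.

One calls $\bar L$ *strongly nef* if the $L_i$ can be chosen nef. It is *nef* if, for some strongly nef $\bar M$, all the bundles $a\bar L+\bar M$ $(a=1,2,\dots)$ are strongly nef. Pullback preserves both properties. An analytic sufficient condition for nefness was recently given by Dong [8].

**Theorem 5.3.1.** *An adelic line bundle on $U$ is nef if and only if its pullback to every smooth quasi-projective surface is nef.*

*Proof.* Assume that all these pullbacks are nef. We may suppose that each $X_i$ is smooth and is obtained from $X_0$ by blowing up centers off $U$. Put $D_i=L_i+\varepsilon_iB$.

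Let $f\colon S\to X_i$ be a smooth projective surface whose image meets $U$. Apply the definition of nefness on $f^{-1}U$, and push the approximating nef bundles down to $S$, where they remain nef. We find a class $M\in N^1(S)$ such that, for every $\eta>0$ and all large $a$,
$$f^*D_i+M/a+\eta B_S\equiv(\text{nef})+G,\qquad0\le G\le2(\varepsilon_i+\eta)B_S.$$
Let $a\to\infty$ and $\eta\to0$. Then $f^*D_i$ is pseudoeffective, with negative part at most $2\varepsilon_iB_S$.

By 2.3.2, $D_i$ is pseudoeffective. Part (i) of the Main Theorem then gives
$$\sigma_E(D_i)\le2\varepsilon_i\operatorname{mult}_EB\tag{14}$$
for every prime divisor $E$ on every model of $X_i$.

Fix an ample line bundle $A$ on $X_0$ and an integer $a\ge1$. On $X_i$, choose a $\mathbb Q$-divisor $\Theta_i$ with $0\le\Theta_i\le\varepsilon_iB$ such that $2A_i:=A/a-\Theta_i$ is ample. For $m$ large and divisible, consider the asymptotic multiplier ideal
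$$\mathcal J=\mathcal J\big(\|m(D_i+A_i)\|\big).$$
We use two of its standard properties [15, §11.1 and §11.2].

- The base ideal of $|pm(D_i+A_i)|$ is contained in $\mathcal J^p$ for all $p\ge1$. Hence $\operatorname{ord}_E\mathcal J\le m\,\sigma_E(D_i+A_i)\le m\,\sigma_E(D_i)$.
- For a fixed very ample $A'$, the sheaf $\mathcal J\otimes\mathcal O\big(m(D_i+A_i)+K_{X_i}+(n+1)A'\big)$ is globally generated.

By the first property and (14), $\mathcal J$ is trivial on $U$. Take a resolution of $\mathcal J$ which is an isomorphism over $U$. There $\mathcal J$ defines a divisor $Z$ with $0\le Z/m\le2\varepsilon_iB$.

For large $m$, the divisor $mA_i-K_{X_i}-(n+1)A'$ is ample. So by the second property,
$$D_i+2A_i-Z/m=L_i+A/a+(\varepsilon_iB-\Theta_i-Z/m)$$
is nef. The term in parentheses lies between $-2\varepsilon_iB$ and $\varepsilon_iB$. As $i\to\infty$, these nef bundles therefore represent $\bar L+A/a$. Thus $a\bar L+A$ is strongly nef for every $a$. ∎

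## 6. Some explicit examples

The first example shows an anchored cycle detecting what curves do not. It uses a device attributed to Viehweg in [2, §6], namely blowing up a point of a negative curve. The second example is a finite cover of the first, and answers Payne's question.

### 6.1. Three collinear points

Let $X_0$ be the blowup of $\mathbb P^3$ at three collinear points. Let $E_1,E_2,E_3$ be the exceptional divisors, $h$ the hyperplane class, and $\ell$ the strict transform of the line. Put
$$D=h-E_1-E_2.$$
The members of $|D|$ are the divisors $S+E_3$, where $S$ is the strict transform of a plane containing the line. So the base locus is $\ell\cup E_3$. The divisor $D$ is trivial on $E_3$, and $D\cdot\ell=-1$. Thus $\ell$ *is the only irreducible curve on which $D$ is negative.*

On such a surface $S$, put $e=S\cap E_3$. Then $\ell^2=-2$, $e^2=-1$ and $\ell\cdot e=1$. The cycle $C=\ell+2e$ satisfies
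$$C\cdot\ell=0,\qquad C\cdot e=-1,\qquad D\cdot C=-1.$$
So $C$ is anchored at every point of $e$. The lines $e$ cover $E_3$, and hence $E_3\subset\mathbf B_-(D)$.

In particular $D$ is not movable, although it is nonnegative on every curve moving in a surface. Moreover $D$ is nef on every surface not containing $\ell$. So in part (i) of the Main Theorem one cannot take $Y=X$.

### 6.2. Small modifications

A *$\mathbb Q$-factorial small modification* of $X$ is a birational map $X\dashrightarrow X^\dagger$ to a complete normal $\mathbb Q$-factorial variety which is an isomorphism in codimension one. Payne's question [18], [4] asks whether the dual of $\operatorname{Amp}^k(X)$ is the closed cone generated by curves on the various $X^\dagger$ which move in families sweeping out the transforms of subvarieties of dimension at least $k$.

**Proposition 6.2.1.** *There is a smooth projective threefold for which the answer is negative when $k=2$.*

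*Proof.* Let $\mathcal A$ be an abelian threefold. Choose finite morphisms from $X_0$ and from $\mathcal A$ to $\mathbb P^3$, and compose one of them with a general automorphism of $\mathbb P^3$. By Kleiman's transversality theorem the fiber product is smooth of dimension three. Let $X$ be one of its components. It has finite surjections $g\colon X\to X_0$ and $X\to\mathcal A$.

*Every $\mathbb Q$-factorial small modification of $X$ is an isomorphism.* Let $p\colon W\to X$ and $q\colon W\to X^\dagger$ be a common projective resolution. The maps $p$ and $q$ have the same exceptional divisors.

Suppose that a curve $T\subset W$ is contracted by $q$ but not by $p$. Then $T\to\mathcal A$ is not constant. So there is a numerically trivial integral divisor $P$ on $X$, pulled back from $\mathcal A$, whose line bundle is not torsion on $T$.

A positive multiple $mP^\dagger$ of the transform of $P$ is Cartier. The divisor $q^*(mP^\dagger)-p^*(mP)$ is $q$-exceptional and numerically trivial over $X^\dagger$. By the negativity lemma [14, Lemma 3.39] it is zero. So the line bundle of $mP$ is trivial on $T$, a contradiction.

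Thus $p$ contracts the fibers of $q$, and $X^\dagger\to X$ is a morphism. It is small and $X$ is smooth, so it is an isomorphism.

*The class $g^*D$ is nonnegative on Payne's cone.* By the above, that cone is generated by curves on $X$ moving in families which sweep out at least a surface. A general member of such a family is not contained in the curve $g^{-1}(\ell)$, so $g^*D$ is nonnegative on it.

*The class $g^*D$ is not in $\operatorname{Amp}^2(X)$.* Otherwise it would be the limit of a sequence of classes of effective divisors containing no component of $g^{-1}(E_3)$. Pushing forward, $D$ would be the limit of a sequence of classes of effective divisors not containing $E_3$. A very general point of $E_3$ would then lie outside $\mathbf B_-(D)$, contrary to §6.1. ∎

## References

1. T. Bauer, S. J. Kovács, A. Küronya, E. C. Mistretta, T. Szemberg, S. Urbinati, *On positivity and base loci of vector bundles*, Eur. J. Math. **1** (2015), 229–249.
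2. S. Boucksom, J.-P. Demailly, M. Păun, T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. **22** (2013), 201–248.
3. S. Boucksom, C. Favre, M. Jonsson, *Differentiability of volumes of divisors and a problem of Teissier*, J. Algebraic Geom. **18** (2009), 279–308.
4. S. R. Choi, *Duality of the cones of divisors and curves*, Math. Res. Lett. **19** (2012), 403–416.
5. S. D. Cutkosky, *Zariski decomposition of divisors on algebraic varieties*, Duke Math. J. **53** (1986), 149–156.
6. N.-B. Dang, C. Favre, *Intersection theory of nef b-divisor classes*, Compos. Math. **158** (2022).
7. J.-P. Demailly, T. Peternell, M. Schneider, *Pseudo-effective line bundles on compact Kähler manifolds*, Internat. J. Math. **12** (2001), 689–741.
8. K. Dong, *One complex metric and geometric adelic nefness*, preprint, arXiv:2611.09319.
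9. L. Ein, R. Lazarsfeld, M. Mustață, M. Nakamaye, M. Popa, *Asymptotic invariants of base loci*, Ann. Inst. Fourier **56** (2006), 1701–1734.
10. L. Ein, R. Lazarsfeld, M. Mustață, M. Nakamaye, M. Popa, *Restricted volumes and base loci of linear series*, Amer. J. Math. **131** (2009), 607–651.
11. S. Ejiri, O. Fujino, M. Iwai, *Positivity of extensions of vector bundles*, Math. Z. **306** (2024).
12. M. Fulger, J. Kollár, B. Lehmann, *Volume and Hilbert function of $\mathbb R$-divisors*, Michigan Math. J. **65** (2016), 371–387.
13. B. Gaveau, *Méthodes de contrôle optimal en analyse complexe I*, J. Funct. Anal. **25** (1977), 391–411.
14. J. Kollár, S. Mori, *Birational geometry of algebraic varieties*, Cambridge University Press, 1998.
15. R. Lazarsfeld, *Positivity in algebraic geometry I, II*, Springer, 2004.
16. B. Lehmann, *The movable cone via intersections*, preprint, 2011.
17. N. Nakayama, *Zariski-decomposition and abundance*, MSJ Memoirs **14**, 2004.
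18. S. Payne, *Stable base loci, movable curves, and small modifications, for toric varieties*, Math. Z. **253** (2006), 421–431.
19. E. A. Poletsky, *Plurisubharmonic functions as solutions of variational problems*, Proc. Sympos. Pure Math. **52**, Part 1 (1991), 163–171.
20. X. Yuan, S.-W. Zhang, *Adelic line bundles on quasi-projective varieties*, arXiv:2105.13587.
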